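\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fhat}{\widehat{f}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal Estimates of Schr\"odinger Type with Complex Time]
{A Short Proof of the Sharp Maximal Estimate of Schr\"odinger Type with Complex Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25 (primary); 42B37 (secondary)}
\keywords{Schr\"odinger maximal operator, complex time, Sobolev space, endpoint estimate}

\begin{abstract}
A theorem of A.~D.~Bailey identifies $\frac{a}{4}(1-\frac{1}{\gamma})^{+}$ as the
critical Sobolev index for the $L^2(\R)$ maximal estimate for the Schr\"odinger
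equation of order $a>1$ along the complex times $t+it^{\gamma}$. A short proof is
given in which the Sobolev weight is absorbed into the imaginary part of the time.
It requires one application of Van der Corput's Lemma and no decomposition in
frequency. It also gives boundedness at the critical index itself, which Bailey
left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix $a>1$ and write $\fhat(\xi)=\int_{\R}f(x)e^{-ix\xi}\,dx$. For a Schwartz function
$f$ and a complex number $z$ with $\Im z\geq0$, let
\[
S_a^z f(x):=\int_{\R}\fhat(\xi)e^{iz|\xi|^a}e^{ix\xi}\,d\xi .
\]
Real values of $z$ give the solution of $i\partial_tu+(-\Delta)^{a/2}u=0$ with initial
data $2\pi f$, and imaginary values give the solution of the corresponding heat equation.

For real time and $a=2$, L.~Carleson \cite{carleson} obtained almost everywhere
convergence to the initial data in $H^{1/4}(\R)$, and B.~Dahlberg and C.~Kenig
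\cite{dk} showed that no smaller index will do. The global problem asks instead when
$\sup_{0<t<1}|S_a^tf|$ is controlled in $L^2(\R)$ by $\|f\|_{H^s(\R)}$. Here the
critical index is $\frac a4$, by work of L.~Vega \cite{vega} for $a=2$ and of
P.~Sj\"olin \cite{sjolin94} in general. For imaginary time, no regularity is needed.

The passage between these two situations is described by the operators
\[
P^t_{a,\gamma}f:=S_a^{t+it^{\gamma}}f,\qquad
P^*_{a,\gamma}f:=\sup_{0<t<1}|P^t_{a,\gamma}f|\qquad(\gamma>0),
\]
whose defining integrals converge absolutely for every $f\in L^2(\R)$. For $a=2$ they
were introduced by Sj\"olin \cite{sjolin09} and studied further by Sj\"olin and F.~Soria
\cite{ss}. A.~D.~Bailey \cite[Theorem 1.2]{bailey} then proved for all $a$ and $\gamma$
that the critical index is
\[
s_*:=\frac a4\Big(1-\frac1\gamma\Big)^{+},\qquad\text{where } u^+:=\max(u,0).
\]
His theorem is reproved here in the following stronger form. The notation $X\lesssim Y$
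means that $X\leq CY$ with $C$ depending at most on $a$, $\gamma$ and $s$.

\begin{thm}\label{main}
Let $a>1$, $\gamma>0$ and $s\geq0$. The estimate
\begin{equation}\label{max}
\|P^*_{a,\gamma}f\|_{L^2(\R)}\lesssim\|f\|_{H^s(\R)}
\end{equation}
holds for all $f\in H^s(\R)$ if and only if $s\geq s_*$.
\end{thm}

The case $s=s_*$ is noted in \cite[Section 4]{bailey} to hold for $\gamma\leq1$ and for
$\gamma=\frac a{a-1}$, and is otherwise left open there. To the author's knowledge it
has not been settled since.

The earlier arguments divide the frequencies and compare each part with the stationary
point of the phase. Bailey treats small and large $x$ separately, uses four frequency
regions for each, and distinguishes cases according to the size of $\gamma$. J.~Yuan,
T.~Zhao and J.~Zheng \cite{yzz}, working with $a\leq1$, use a Littlewood--Paley
decomposition with a stationary and a non-stationary case for each piece. The shortest
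route to $s>s_*$ known to the author is also dyadic. It starts from the estimate of
E.~Dimou and A.~Seeger \cite[Proposition 2.1]{ds} for one dyadic piece on a short time
interval, whose proof has the same two cases. One then discards the times at which the
damping is strong, removes the damping factor at the remaining times and sums over the
pieces, as M.~Wang and Z.~Wang \cite{ww} do in higher dimensions.

None of these decompositions is needed below. The Sobolev weight is an average of the
damping factors $e^{-r|\xi|^a}$, so it is enough to estimate the kernel of $S_a^z$ itself.
In the variable $\omega=|\xi|^a$, the second derivative of the phase of this kernel does
not depend on the time, so the stationary point never has to be located. The index
$s_*$ then appears as the value that makes a beta integral scale invariant.

The individual devices are known. Linearisation and duality are used as in the
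Kolmogorov--Seliverstov--Plessner method, which is also the starting point in
\cite{bailey,ds}. The averaging formula \eqref{gamma} is the usual one for Bessel
potentials, and it is combined with complex-time heat kernels to obtain fixed-time $L^p$
bounds in \cite{cco}. The integration by parts in \eqref{polya} goes back to G.~P\'olya
\cite{polya}, and is used with the same substitution in \cite{yzz} for $\gamma=1$.
Kernel bounds finer than Lemma \ref{kernel} are derived, at much greater length, by
S.~Zhao and Q.~Zheng \cite{zz}.

Section \ref{pos} contains the positive half of Theorem \ref{main} and Section \ref{neg}
the negative half. Local estimates and pointwise convergence are discussed in Section
\ref{remarks}.

\section{Proof of Boundedness at the Critical Index}\label{pos}

Two textbook results will be used.
\begin{itemize}
\item \emph{Van der Corput's Lemma} \cite[Chapter VIII, Proposition 2]{stein93}. If
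$\phi$ is real-valued and smooth on a bounded open interval $I$ and $|\phi''|\geq m>0$
there, then $|\int_Ie^{i\phi}|\leq Cm^{-1/2}$, with $C$ absolute.
\item \emph{The Hardy--Littlewood maximal theorem}
\cite[Chapter I, Theorem 1 and Chapter III, Theorem 2]{stein70}. The maximal operator
$M$ is bounded on $L^2(\R)$. If $\Phi\geq0$ is even, integrable and non-increasing on
$(0,\infty)$, and $\Phi_L:=L^{-1}\Phi(\cdot/L)$, then
$\Phi_L*|g|\leq\|\Phi\|_{L^1}Mg$ for all $L>0$.
\end{itemize}
The second result will be applied to $\Phi(x):=\min(|x|^{-1/2},|x|^{-3/2})$. For
$\Im z>0$, set
\[
K_z(x):=\int_{\R}e^{iz|\xi|^a}e^{ix\xi}\,d\xi .
\]

\begin{lemma}\label{kernel}
If $\Im z\geq\sigma>0$ and $|z|\leq A\sigma$, then
\[
|K_z(x)|\lesssim A^{1/2}\,\Phi_L(x)\quad(x\neq0),\qquad\text{where } L:=A\sigma^{1/a}.
\]
\end{lemma}

The maximal estimate will be deduced first, and the lemma proved afterwards.

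\subsection{The Maximal Estimate}
It is enough to prove \eqref{max} for $s=s_*$. Put
$\beta:=2s_*/a=\frac12(1-\frac1\gamma)^+$, so that $(1+|\xi|^a)^{\beta}$ is comparable to
$(1+\xi^2)^{s_*}$. Then
\begin{equation}\label{gamma}
(1+|\xi|^a)^{-\beta}=\int e^{-r|\xi|^a}\,d\mu(r),
\end{equation}
where $\mu$ is the probability measure $\Gamma(\beta)^{-1}r^{\beta-1}e^{-r}\,dr$ on
$(0,\infty)$ if $\beta>0$, and the unit mass at $0$ if $\beta=0$.

By continuity in $t$ and monotone convergence, the supremum may be restricted to a
finite set of times, provided that the bound does not depend on the set. So let
$t:\R\to(0,1)$ be measurable with finitely many values, and let $g\in L^1\cap L^2(\R)$.
Since $t(x)$ is bounded away from $0$, the damping factor justifies each use of Fubini's
Theorem below. First,
\[
\int_{\R}P^{t(x)}_{a,\gamma}f(x)\,\overline{g(x)}\,dx=\int_{\R}\fhat(\xi)G(\xi)\,d\xi,
\qquad
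G(\xi):=\int_{\R}e^{(it(x)-t(x)^{\gamma})|\xi|^a}e^{ix\xi}\,\overline{g(x)}\,dx .
\]
By the Cauchy--Schwarz inequality and duality, it suffices to show that
\[
Q:=\int_{\R}|G(\xi)|^2(1+|\xi|^a)^{-\beta}\,d\xi\lesssim\|g\|_{L^2(\R)}^2 .
\]
Expanding the square and inserting \eqref{gamma} gives
\begin{equation}\label{Q}
Q\leq\iiint|g(x)|\,|g(y)|\,|K_z(x-y)|\,dy\,d\mu(r)\,dx,
\end{equation}
where $z:=t(x)-t(y)+i\big(t(x)^{\gamma}+t(y)^{\gamma}+r\big)$.

Interchanging $x$ and $y$ only conjugates $K_z(x-y)$. At the cost of a factor $2$, the
integral may therefore be restricted to $t(y)\leq t(x)$. There, Lemma \ref{kernel}
applies with
\[
\sigma=t(x)^{\gamma}+r,\qquad A=2+\frac{t(x)}{t(x)^{\gamma}+r},
\]
neither of which depends on $y$. The integral in $y$ is thus
$\lesssim A^{1/2}|g(x)|Mg(x)$, and so
\[
Q\lesssim B\int_{\R}|g|\,Mg\lesssim B\,\|g\|_{L^2(\R)}^2,\qquad
B:=\sup_{0<t<1}\int\Big(2+\frac{t}{t^{\gamma}+r}\Big)^{1/2}d\mu(r).
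\]

It remains to see that $B$ is finite. If $\gamma\leq1$, then $t\leq t^{\gamma}$ and
$B\leq\sqrt3$. If $\gamma>1$, the substitution $r=t^{\gamma}u$ gives
\begin{equation}\label{beta}
\int\Big(\frac{t}{t^{\gamma}+r}\Big)^{1/2}d\mu(r)
\leq\frac{t^{\frac12+\gamma(\beta-\frac12)}}{\Gamma(\beta)}
\int_0^{\infty}\frac{u^{\beta-1}}{(1+u)^{1/2}}\,du .
\end{equation}
The exponent of $t$ is zero, and the last integral converges because
$0<\beta<\frac12$. This proves \eqref{max} for $s=s_*$. \qed

\subsection{The Kernel Estimate}
Since $K_z(x)=\sigma^{-1/a}K_{z/\sigma}(\sigma^{-1/a}x)$, it may be assumed in Lemma
\ref{kernel} that $\sigma=1$. Then $z=\tau+i\kappa$ with $\kappa\geq1$, and the required
bound is $|K_z(x)|\lesssim\min(|x|^{-1/2},A|x|^{-3/2})$.

In $K_z(x)=2\int_0^{\infty}\cos(x\xi)e^{iz\xi^a}\,d\xi$, substitute $\omega=\xi^a$ and
then integrate by parts:
\begin{equation}\label{polya}
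K_z(x)=\frac2a\int_0^{\infty}\cos(x\omega^{1/a})\,e^{iz\omega}\,\omega^{\frac1a-1}\,d\omega
=-\frac{2iz}{x}\int_0^{\infty}\sin(x\omega^{1/a})\,e^{iz\omega}\,d\omega .
\end{equation}
As $|z|\leq A$, both halves of the bound follow if, for every real $x\neq0$ and for
$b\in\{\frac1a,1\}$,
\begin{equation}\label{osc}
\Big|\int_0^{\infty}e^{i(x\omega^{1/a}+\tau\omega)}\,\omega^{b-1}e^{-\kappa\omega}\,d\omega\Big|
\lesssim|x|^{-1/2}.
\end{equation}
On $(0,\Omega)$, the second derivative of $x\omega^{1/a}+\tau\omega$ has modulus at least
$\frac{a-1}{a^2}|x|\,\Omega^{\frac1a-2}$, whatever the value of $\tau$. By Van der
Corput's Lemma,
\[
F(\Omega):=\int_0^{\Omega}e^{i(x\omega^{1/a}+\tau\omega)}\,d\omega
\qquad\text{satisfies}\qquad
|F(\Omega)|\lesssim|x|^{-1/2}\,\Omega^{1-\frac1{2a}} .
\]
Integrate by parts in \eqref{osc}, using $F$ as the primitive. Since $b>\frac1{2a}$, the
boundary terms vanish. Since also
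$(1+\kappa\omega)e^{-\kappa\omega}\leq(1+\omega)e^{-\omega}$, the left side of
\eqref{osc} is at most
\[
\int_0^{\infty}|F(\omega)|\,\big|(\omega^{b-1}e^{-\kappa\omega})'\big|\,d\omega
\lesssim|x|^{-1/2}\int_0^{\infty}\omega^{b-\frac1{2a}-1}(1+\omega)e^{-\omega}\,d\omega
\lesssim|x|^{-1/2}.
\]
This proves Lemma \ref{kernel}. \qed

\section{Proof of Failure of Boundedness Below the Critical Index}\label{neg}

Only $\gamma>1$ needs to be considered. The example is the travelling wave packet of
Dahlberg and Kenig \cite{dk}, as adapted in \cite{sjolin09,bailey}, written in terms of
its frequency $\lambda\geq1$. Put
\[
T:=\lambda^{4s_*-a},\qquad\delta:=c\lambda^{1-2s_*},
\]
where $c\in(0,1)$ will depend only on $a$. Then $\delta\leq\lambda$ and
$T^{\gamma}\lambda^a\leq1$. Fix a smooth $\psi\geq0$ of integral $1$ supported in
$[0,1]$, and let $\fhat(\xi):=\delta^{-1}\psi((\xi-\lambda)/\delta)$. Then
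\[
\|f\|_{H^s(\R)}^2\lesssim\lambda^{2s}\delta^{-1}\lesssim\lambda^{2s+2s_*-1}.
\]

Let $0<t<T$ and $x=-a\lambda^{a-1}t$. The phase $\phi(\xi):=x\xi+t\xi^a$ has
$\phi'(\lambda)=0$, so on the support of $\fhat$ Taylor's Theorem gives
\[
|\phi(\xi)-\phi(\lambda)|\leq C_aT\lambda^{a-2}\delta^2=C_ac^2\leq1
\]
once $c$ is small enough. On the same set, $t^{\gamma}\xi^a\leq2^a$. Hence
\[
P^*_{a,\gamma}f(x)\geq\Re\big(e^{-i\phi(\lambda)}P^t_{a,\gamma}f(x)\big)\geq e^{-2^a}\cos1 .
\]
As $t$ varies, $x$ covers the interval $(-a\lambda^{4s_*-1},0)$. Thus \eqref{max} forces
$\lambda^{4s_*-1}\lesssim\lambda^{2s+2s_*-1}$, and letting $\lambda\to\infty$ gives
$s\geq s_*$. The proof of Theorem \ref{main} is complete. \qed

\section{Further Remarks}\label{remarks}

For Schwartz functions, $P^t_{a,\gamma}f\to2\pi f$ everywhere as $t\to0$. By Theorem
\ref{main} and density, this convergence holds almost everywhere for all
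$f\in H^{s_*}(\R)$. For $1<\gamma<\frac a{a-1}$, this adds the endpoint to
\cite[Theorem 1.3]{bailey}.

The critical index $\min(s_*,\frac14)$ for the local problem, found in
\cite[Theorem 4.1]{bailey}, comes from the same two arguments.

\begin{thm}\label{local}
The estimate $\|P^*_{a,\gamma}f\|_{L^2([-1,1])}\lesssim\|f\|_{H^s(\R)}$ holds if
$s\geq s_*$ or $s>\frac14$. It fails if $0\leq s<\min(s_*,\frac14)$.
\end{thm}

\begin{proof}
The case $s\geq s_*$ is contained in Theorem \ref{main}. For $s>\frac14$, derive
\eqref{Q} with $\beta=2s/a$ and with $g$ supported in $[-1,1]$. Lemma \ref{kernel}, with
$\sigma=r$ and $A=|z|/r$, gives $|K_z(x-y)|\lesssim r^{-1/(2a)}|x-y|^{-1/2}$. The first
factor is $\mu$-integrable because $\beta>\frac1{2a}$, and $|\cdot|^{-1/2}$ is integrable
on $[-2,2]$. Young's inequality now gives $Q\lesssim\|g\|_{L^2(\R)}^2$.

For the failure, repeat Section \ref{neg} with $s_1:=\min(s_*,\frac14)$ in place of
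$s_*$. The inequalities $\delta\leq\lambda$ and $T^{\gamma}\lambda^a\leq1$ still hold,
and the interval $(-\lambda^{4s_1-1},0)$ lies in $[-1,1]$.
\end{proof}

Finally, the right side of \eqref{beta} tends to infinity with $\gamma$. The argument
therefore does not decide the real-time estimate at $s=\frac a4$.

\end{document}
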